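\documentclass[prb,superscriptaddress,showpacs,amsmath,amssymb]{revtex4}

\begin{document}

\title{Thermodynamics of dynamical black holes: Tsallis-Cirto composition law and area theorem for the inner horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Tsallis-Cirto $\delta=2$ composition of the inner and outer horizons assigns to the Kerr black hole the entropy $S=4\pi M^2+4\pi|J|$. Here this result is extended to black holes which are not stationary and have no symmetry. We define the area of a cut of the Cauchy horizon without assuming that the metric extends to it, and prove an area theorem. If the black hole obeys the null energy condition and settles down to a state with a non-degenerate inner horizon, this area is monotonic and never exceeds the inner area of the final state. No smallness and no decay rate are required. As a result, arbitrary cuts of the two horizons obey $S_+S_-\le\pi^2(4J^2+Q^4)$ and $(\sqrt{S_+}+\sqrt{S_-})^2\le 4\pi M^2+2\pi(\sqrt{4J^2+Q^4}-Q^2)$, where $M$, $J$ and $Q$ are the final mass, angular momentum and charge. The composed entropy is non-decreasing as the cuts move towards timelike infinity. For the vacuum interiors of Dafermos and Luk it tends to $4\pi M^2+4\pi|J|$, so the bound is sharp. The final state may be distorted by external matter, and the area theorem also holds with a cosmological constant and in higher dimensions.
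\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The entropies of the outer and inner horizons of a stationary black hole are not independent. In many cases their product is fixed by the quantized charges,\cite{CveticLarsen,CGP} see the recent papers\cite{Tello2026,GJN2026} and references therein. Volovik proposed to combine the two entropies according to the Tsallis-Cirto $\delta=2$ statistics.\cite{TsallisCirto,VolovikTC} For the Kerr black hole he found that the composed entropy is the Schwarzschild entropy plus $4\pi|J|$, and he obtained the corresponding formula for the Kerr-Newman black hole.\cite{VolovikKerr} The most general relation of this type in Einstein-Maxwell theory is due to Ansorg and Hennig.\cite{AnsorgHennig,HennigAnsorg} It allows arbitrary surrounding matter, but requires exact stationarity and axial symmetry.

A black hole formed in a collapse or a merger has neither property. Its inner horizon is replaced by a Cauchy horizon which is generically singular,\cite{PoissonIsrael,Gurriaran,LukSbierski} and it has been questioned whether the relations between horizon areas have any meaning in time-dependent situations.\cite{Faraoni} The closest earlier results are: (i) the contraction of the Cauchy horizon in spherical symmetry;\cite{BradySmith,Dafermos2005} (ii) the area law for smooth inner trapping horizons;\cite{Hayward} (iii) a heuristic argument that the area product survives slow axisymmetric distortions;\cite{PageShoom} and (iv) the theorem of Dafermos and Luk,\cite{DafermosLuk} which controls a piece of the Cauchy horizon for vacuum data approaching the Kerr solution at a polynomial rate.

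Here we show that in dynamical black holes the stationary formulas become sharp upper bounds. In Sec.~\ref{stationary} the composition rule and the stationary interiors are recalled. The area theorem for the inner horizon is proved in Sec.~\ref{dynamical}. It is applied to rotating and charged black holes in Sec.~\ref{rotating}, and to black holes in the de Sitter environment in Sec.~\ref{dS}. The composition rule itself is taken as the definition of $S$, and we do not derive it from a count of states. The inequalities are statements of classical general relativity and do not depend on its statistical interpretation.

\section{Composition rule and stationary black holes}
\label{stationary}

\subsection{Composition rule for inner and outer horizons}
\label{rule}

We put $G=\hbar=c=1$ and absorb the fine structure constant into $Q^2$. Let $S_\pm=A_\pm/4$, where $A_\pm$ are the areas of the outer and inner horizons. Thus $S_-$ is the modulus of the negative entropy used in Refs.~\onlinecite{VolovikTC,VolovikKerr}. The composition rule is
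\begin{equation}
\sqrt{S}=\sqrt{S_+}+\sqrt{S_-}\,.
\label{composition}
\end{equation}
Stationary quantities are marked by a bar. For the Kerr-Newman black hole one has
\begin{equation}
\bar S_+\bar S_-=\pi^2(4J^2+Q^4)\,,\qquad \bar S_++\bar S_-=4\pi M^2-2\pi Q^2\,,
\label{productsum}
\end{equation}
and Eq.~(\ref{composition}) gives the result of Ref.~\onlinecite{VolovikKerr}:
\begin{equation}
\bar S(M,J,Q)=4\pi M^2+2\pi\left(\sqrt{4J^2+Q^4}-Q^2\right).
\label{Volovik}
\end{equation}

The Ansorg-Hennig theorem\cite{AnsorgHennig,HennigAnsorg} concerns any regular, non-degenerate, stationary and axisymmetric Einstein-Maxwell black hole with surrounding matter. It states that there is a regular inner horizon if and only if $J$ and $Q$ do not both vanish, and that the first relation in Eq.~(\ref{productsum}) then holds. The second relation holds too, if $M$ is the Christodoulou-Ruffini mass\cite{ChristodoulouRuffini} of the outer horizon,
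\begin{equation}
4\pi M^2=\bar S_++2\pi Q^2+\frac{\pi^2(4J^2+Q^4)}{\bar S_+}\,.
\label{CR}
\end{equation}
So Eq.~(\ref{Volovik}) applies also to distorted black holes.

\subsection{Interior of a stationary black hole}
\label{model}

Only a few properties of the stationary interior will be needed. We use ingoing coordinates $(\rho,v,y)$ which rotate with the inner horizon. Here $0\le\rho<\rho_+$, $v$ is real, and $y$ runs over a closed connected manifold $Y$ of dimension $D-2\ge2$. The metric $\bar g$ is smooth up to $\rho=0$, does not depend on $v$, and obeys the null energy condition, $R_{\mu\nu}k^\mu k^\nu\ge0$ for null $k$. We require the following.

(a) The cylinders $\rho={\rm const}>0$ are spacelike, and $\rho$ decreases towards the future.

(b) The boundary $\rho=0$ is a Killing horizon of $\xi=\partial_v$, and $\xi$ is future directed there. The surface gravity is constant, with modulus $\kappa>0$. The common area of the cuts of this horizon is denoted by $\bar A_-$.

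(c) The region $\rho>0$ contains a closed trapped surface.

The non-extremal Kerr-Newman black holes with $(J,Q)\neq(0,0)$ have these properties with $\rho=r-r_-$, also in de Sitter space. To check (c), take the Boyer-Lindquist spheres. By the reflection $(t,\varphi)\to(-t,-\varphi)$ their two null expansions are equal. Their area element is proportional to
\begin{equation}
\sin\vartheta\left[(r^2+a^2)^2-\Delta(r)\,a^2\sin^2\vartheta/\Delta_\vartheta\right]^{1/2},
\end{equation}
where $\Delta_\vartheta>0$ does not depend on $r$. Near $r_-$ one has $\Delta'<0$, so this element decreases with decreasing $r$, and the spheres are trapped.

The distorted interiors of Ansorg and Hennig satisfy (a) and (b) after the usual passage to ingoing coordinates. For them (c) follows from subextremality, which is defined in Ref.~\onlinecite{AnsorgHennig} by the presence of trapped surfaces just inside the event horizon.

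\section{Dynamical black holes}
\label{dynamical}

\subsection{Entropy of the inner horizon}
\label{definition}

Let $g$ be a smooth metric obeying the null energy condition. Let $\Sigma$ be an acausal spacelike hypersurface inside the black hole. It has an end, with coordinates $v>v_0$ and $y\in Y$, which runs towards timelike infinity. We work in the domain of dependence ${\cal M}$ of $\Sigma$, for which $\Sigma$ is a Cauchy surface.

We say that the black hole \emph{settles down} to an interior $\bar g$ of Sec.~\ref{model} if there are $R\in(0,\rho_+)$ and a sequence $v_n\to\infty$ with the following property. Each compact region $W\subset\{0<\rho\le R\}$ has, for large $n$, embeddings $\psi_n$ into ${\cal M}$ which preserve time orientation, send $(R,v,y)$ to the point $(v+v_n,y)$ of $\Sigma$, and satisfy
\begin{equation}
\psi_n^*g\to\bar g\quad\mbox{in } C^1(W)\,.
\label{settle}
\end{equation}
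Nothing is assumed about the rate of convergence, about the times between the $v_n$, or about uniformity as $\rho\to0$.

For the Einstein-Maxwell equations this is a condition on the initial data alone. By (a), a compact region $W$ depends only on a compact part of the cylinder $\rho=R$. So Eq.~(\ref{settle}) follows from Cauchy stability\cite{HawkingEllis} if the data on $\Sigma$, shifted by $v_n$, converge locally to those of the cylinder in a sufficiently high Sobolev norm. Convergence to the Kerr solution in a region reaching slightly inside the event horizon is the conclusion of the nonlinear stability theorems.\cite{KlainermanSzeftel,Hintz2026,Szeftel2026} Closeness of the initial state to Kerr is, however, not needed below.

Let us introduce some notation. Let $C$ be a closed spacelike surface of codimension two with a chosen future null normal. The normal rays are denoted by $\gamma_x(\lambda)$, where $x\in C$ and the affine parameter covers its full range $0\le\lambda<\lambda_x$ in ${\cal M}$. Let $j(x,\lambda)\ge0$ be the ratio of the transverse area element of the bundle of rays to its value on $C$. We call the ray \emph{free} up to $\lambda$ if $\gamma_x(\lambda)$ is not in the chronological future $I^+(C)$, i.e. if the ray is still on the light front.

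A \emph{cross-section} is a closed surface $C\subset\Sigma$ which separates the region $v\to\infty$ from the rest of $\Sigma$. This rest, including $C$, is denoted by $K_C$. The outgoing normal of $C$ points away from $K_C$. Let $C_\infty\subset C$ be the set of outgoing rays which are free for all $\lambda<\lambda_x$, and whose causal past contains points of $\Sigma$ with arbitrarily large $v$. These rays end on the Cauchy horizon emanating from timelike infinity, understood as a part of the causal boundary.\cite{GKP} We define the area and entropy of the cut of the Cauchy horizon made by this front:
\begin{equation}
A_-(C)=\int_{C_\infty}\,\liminf_{\lambda\to\lambda_x}\,j(x,\lambda)\;dA(x)\,,\qquad S_-(C)=\frac14A_-(C)\,.
\label{innerarea}
\end{equation}
Caustics are allowed, and the metric need not extend to the Cauchy horizon in any sense. If the front is a smooth contracting null hypersurface, all of whose rays reach the Cauchy horizon, Eq.~(\ref{innerarea}) is the limit of the areas of its sections.

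\subsection{Area theorem for the inner horizon}
\label{theorem}

\emph{Let the black hole obey the null energy condition and settle down to an interior with properties (a)--(c). Then for every cross-section $C$}
\begin{equation}
A_-(C)\le\bar A_-\,.
\label{bound}
\end{equation}
\emph{If $C_2$ lies in the interior of $K_{C_1}$, and the outgoing expansion of $C_1$ is non-positive, then}
\begin{equation}
A_-(C_2)\le A_-(C_1)\,.
\label{monotone}
\end{equation}

The Cauchy horizon lies at $v=\infty$, outside all the regions where Eq.~(\ref{settle}) gives information. The idea is to reach it with ingoing light fronts, emitted at late times from surfaces whose area is close to $\bar A_-$. In Sec.~\ref{fronts} we compare the areas of two fronts where they intersect. In Sec.~\ref{surfaces} the required surfaces are constructed, and in Sec.~\ref{proof} the proof is completed.

Three standard facts are used.\cite{HawkingEllis,ONeill}

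(F1) A causal curve from $C$ ends in $I^+(C)$ unless it is an unbroken normal null geodesic with no focal point before its end.

(F2) By the Raychaudhuri equation, the expansion $\theta=\partial_\lambda\ln j$ does not increase between focal points. So if $\theta\le0$ on $C$, then $j$ is non-increasing and $j\le1$ as long as the ray is free.

(F3) Let $K$ be a closed region with compact smooth boundary in a spacelike Cauchy surface. Then its causal future $J^+(K)$ is closed. Each point of $\partial J^+(K)\setminus K$ lies on a free normal ray from $\partial K$ which points away from $K$. The causal past of a point meets a Cauchy surface in a compact set.

\subsection{Comparison of two light fronts}
\label{fronts}

Comparing areas at the intersection of null congruences is a familiar method, see e.g. Ref.~\onlinecite{Wall}. We need it in a form which allows caustics.

Let $C$ and $C'$ be closed acausal surfaces with normal rays $\gamma_x$, $\gamma'_y$ and area factors $j$, $j'$. Let $E\subset C$ be a Borel set and $\lambda(x)>0$ a Borel function on it. Suppose that for each $x\in E$ the ray $\gamma_x$ is free somewhat beyond $\lambda(x)$. Suppose also that the point $p(x)=\gamma_x(\lambda(x))$ equals $\gamma'_y(\mu)$ for some ray which is free up to $\mu$ and is not parallel to $\gamma_x$ at $p(x)$. Let $E'$ be the set of all $y$ which occur in this way. Then each $y\in E'$ occurs for exactly one $x$ and one $\mu=\mu(y)$, and
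\begin{equation}
\int_E j(x,\lambda(x))\,dA(x)\le\int_{E'}j'(y,\mu(y))\,dA(y)\,.
\label{comparison}
\end{equation}

To show uniqueness, let the same $y$ occur for $x_1\ne x_2$. If $p(x_1)$ precedes $p(x_2)$ on $\gamma'_y$, follow $\gamma_{x_1}$ to $p(x_1)$ and then $\gamma'_y$ to $p(x_2)$. This curve has a corner, so by (F1) $p(x_2)\in I^+(C)$, which is excluded. If $p(x_1)=p(x_2)$, two different geodesics from $C$ cross at this point, since $C$ is acausal. Both then enter $I^+(C)$ immediately afterwards, which is also excluded.

Next, let $Z$ be the set of all $(x,\lambda,y,\mu)$ such that $\gamma_x(\lambda)=\gamma'_y(\mu)$, $j(x,\lambda)>0$, and the two rays are not parallel. By (F1) it contains all the intersections considered above. Near such $(x,\lambda)$ the rays from $C$ form a smooth null hypersurface. The ray $\gamma'_y$ crosses it transversally, because the only null direction tangent to a null hypersurface is its generator. By the implicit function theorem, $Z$ is a manifold on which $y$ is a local coordinate.

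The area element of a section of a null normal congruence does not depend on the slope of the section. Calculating the area element of the intersection from each of the two congruences, one obtains on $Z$
\begin{equation}
j(x,\lambda)\left|\det\frac{\partial x}{\partial y}\right|=j'(y,\mu)\,,
\end{equation}
where the determinant refers to the area elements of $C$ and $C'$. We integrate this identity over the intersections which occur. They cover $E'$ exactly once and $E$ at least once, so the change of variables formula gives Eq.~(\ref{comparison}).

\subsection{Contracting surfaces near the stationary inner horizon}
\label{surfaces}

Here we work with the stationary metric $\bar g$. For a smooth function $T$ on $Y$ consider the surfaces
\begin{equation}
B_\epsilon=\{\rho=\epsilon,\ v=T(y)\}\,.
\label{Beps}
\end{equation}
Their ingoing null normal $k$ is the one with $\bar g(k,\xi)<0$. For $\epsilon>0$ it points away from the region $v\ge T(y)$ of the cylinder. We show that $T$ can be chosen so that the ingoing expansion of $B_\epsilon$ is everywhere negative for all small $\epsilon$. By continuity it is enough to do this for the cut $B_0$ of the horizon.

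First we find a cut with constant expansion; this step is known from the stability theory of non-evolving horizons.\cite{Mars} Take $\xi$-invariant Gaussian null coordinates, in which $v$ and $y$ agree on the horizon with the previous ones:
\begin{equation}
\bar g=2\,dv\,ds+sF\,dv^2+2s\beta_a\,dv\,dy^a+q_{ab}\,dy^ady^b\,.
\end{equation}
The interior is $s>0$. Since $\xi$ is spacelike there, $F=+2\kappa$ at $s=0$.

Let $w=v+U(s,y)$ be the local solution of the eikonal equation with $U(0,y)=-T(y)$. At $s=0$ this equation gives $\partial_sU=-\frac12|\nabla T|^2$. The ingoing normal is $k^\mu=-\bar g^{\mu\nu}\partial_\nu w$, and its expansion is $\theta=-\Box w$. Using $\bar g^{vs}=1$, $\bar g^{ss}=-sF+O(s^2)$, $\bar g^{sa}=-s\beta^a$ and $\bar g^{ab}=q^{ab}$, one finds on $B_0$
\begin{equation}
\theta=\nabla^2T-\kappa|\nabla T|^2-\beta\cdot\nabla T-h\,,\qquad h=\partial_s\ln\sqrt{\det q}\,,
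\end{equation}
where $\nabla$ refers to the metric $q$ on $Y$. The substitution $f=e^{-\kappa T}$ gives
\begin{equation}
\theta=\frac{{\cal L}f}{\kappa f}\,,\qquad {\cal L}=-\nabla^2+\beta\cdot\nabla-\kappa h\,.
\label{stability}
\end{equation}
On a closed connected manifold such an operator has a real principal eigenvalue with a smooth positive eigenfunction.\cite{AMS} We take this eigenfunction as $f$. Then $\theta$ is constant on $B_0$, and it remains to determine its sign at one point.

For this we use the trapped surface $P$ from (c), which lies in some range $0<\rho\le\rho_1$. Let $P_t$ be its shift by $t$ in $v$. Consider the set of $t$ for which a future directed causal curve goes from $P_t$ to $B_0$.

This set is not empty. Indeed, along a $\xi$-invariant future timelike vector field, $\rho$ decreases at a rate bounded away from zero. Its integral curve from a point of $P$ thus reaches the horizon, and a suitable shift places the end point on $B_0$.

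This set is also closed and bounded above. To see this, note that $\bar g^{\rho\rho}<0$ for $\rho>0$, while $\bar g^{\rho\rho}=0$ and $\bar g^{v\rho}>0$ at $\rho=0$. For a large constant $N$ the function $\tau=v-N\rho$ therefore has a timelike gradient on $0\le\rho\le\rho_1$, and it increases towards the future. This bounds $t$ from above. It also confines the connecting curves to a compact set when $t$ is bounded, so closedness follows by taking a limit curve.

Let $t$ be the largest element of the set. No timelike curve goes from $P_t$ to $B_0$, since otherwise $t$ could be increased. By (F1) and its time reverse, the connecting curve is a null geodesic $\gamma$ normal to both surfaces, and no interior point of it is focal to either surface. It starts at $\rho>0$, so it is not a generator of the horizon, and it arrives at $B_0$ along $k$.

Near an interior point $p$ of $\gamma$, the rays leaving $P_t$ and the rays arriving at $B_0$ form two smooth null hypersurfaces, tangent at $p$. The second cannot enter the future side of the first, since this would give a timelike curve from $P_t$ to $B_0$. Comparison of their second derivatives at the point of tangency\cite{Galloway} gives $\theta_{B}(p)\le\theta_P(p)$ for their expansions. Applying (F2) to each congruence, we obtain
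\begin{equation}
\theta_B({\rm end})\le\theta_B(p)\le\theta_P(p)\le\theta_P({\rm start})<0\,.
\end{equation}

Thus the constant expansion of $B_0$ is negative. For small $\epsilon>0$ the surfaces $B_\epsilon$ have negative ingoing expansion, and
\begin{equation}
\lim_{\epsilon\to0}{\rm Area}(B_\epsilon)=\bar A_-\,.
\label{limitarea}
\end{equation}

\subsection{Proof of the area theorem}
\label{proof}

Fix a small $\epsilon\in(0,R)$. Choose a smooth function $b(v)$ with values in $[\epsilon,R]$, equal to $\epsilon$ on a neighbourhood of the range of $T$ and to $R$ for $|v|\ge L-1$. For large $L$ its slope can be made so small that the graph $\rho=b(v)$ is spacelike. The graph contains $B_\epsilon$.

We apply Eq.~(\ref{settle}) to a compact region containing the lens $|v|\le L$, $b(v)\le\rho\le R$. For large $n$ the image of the graph under $\psi_n$ is spacelike. The surface $B^{(n)}=\psi_n(B_\epsilon)$ has negative ingoing expansion, and its area tends to that of $B_\epsilon$.

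Let $\Sigma_n$ be obtained from $\Sigma$ by replacing the past boundary of the image of the lens with its future boundary. A future directed causal curve can enter the lens only through the past boundary, and can leave it only through the future boundary. It must leave, because the lens is compact. Every inextendible causal curve therefore meets $\Sigma_n$ exactly once, and $\Sigma_n$ is a Cauchy surface.

Let $K_n$ be the closed part of $\Sigma_n$ on the large-$v$ side of $B^{(n)}$. By construction,
\begin{equation}
\Sigma\cap\{v\ge v_n+L\}\subset K_n\,,\qquad J^-(K_n)\cap\Sigma\subset\{v\ge v_n-L\}\,.
\label{Kn}
\end{equation}

\emph{Upper bound.} For large $n$ the cross-section $C$ lies in $\Sigma_n\setminus K_n$, and so outside $J^+(K_n)$. By the first inclusion in Eq.~(\ref{Kn}), every ray $\gamma_x$ with $x\in C_\infty$ meets $J^+(K_n)$. Let $\lambda_n(x)>0$ be the first parameter at which it does so.

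By (F3), the point $\gamma_x(\lambda_n(x))$ lies on a free ingoing ray from $B^{(n)}$. The two rays are not parallel there, since otherwise one geodesic would meet $\Sigma_n$ twice. Equation (\ref{comparison}) and (F2) then give
\begin{equation}
\int_{C_\infty}j(x,\lambda_n(x))\,dA\le\int_{E_n}j'(y,\mu(y))\,dA\le{\rm Area}(B^{(n)})\,,
\label{chain}
\end{equation}
where $E_n\subset B^{(n)}$ is the set of ingoing rays involved.

The past of any point of $\gamma_x$ meets $\Sigma$ in a compact set. So the second inclusion in Eq.~(\ref{Kn}) implies $\lambda_n(x)\to\lambda_x$ as $n\to\infty$. By the Fatou lemma,
\begin{equation}
A_-(C)\le\liminf_{n\to\infty}\int_{E_n}j'(y,\mu(y))\,dA\le{\rm Area}(B_\epsilon)\,.
\label{Fatou}
\end{equation}
The left-hand side does not depend on $\epsilon$. Taking $\epsilon\to0$ and using Eq.~(\ref{limitarea}), one obtains Eq.~(\ref{bound}).

\emph{Monotonicity.} Apply the same construction to $C=C_2$. For large $n$ the regions $K_{C_1}$ and $K_n$ are disjoint parts of $\Sigma_n$. A ray $y\in E_n$ thus starts outside $J^+(K_{C_1})$. At the parameter $\mu(y)$ it is in $I^+(K_{C_1})$, because $C_2$ is in the interior of $K_{C_1}$. It therefore first meets $J^+(K_{C_1})$ at some $\mu_1(y)\in(0,\mu(y))$.

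By (F3), this point lies on a free outgoing ray from $C_1$, and as before the two rays are not parallel. We use (F2), and then Eq.~(\ref{comparison}) with the roles of the ingoing and outgoing fronts exchanged:
\begin{equation}
\int_{E_n}j'(y,\mu(y))\,dA\le\int_{E_n}j'(y,\mu_1(y))\,dA\le\int_{G_n}j_1(x,\tilde\lambda_n(x))\,dA\,.
\label{chain2}
\end{equation}
Here $G_n\subset C_1$ is the set of outgoing rays involved, $j_1$ is their area factor, and $\tilde\lambda_n(x)$ are the parameters of the intersections. These intersections lie in $J^+(K_n)$.

Suppose that $x$ belongs to infinitely many $G_n$. By Eq.~(\ref{Kn}), along these $n$ one has $\tilde\lambda_n(x)\to\lambda_x$. The ray is then free throughout, and its past contains points of $\Sigma$ with arbitrarily large $v$. So $x\in(C_1)_\infty$, and by (F2) the integrand converges to that in Eq.~(\ref{innerarea}).

Since $j_1\le1$, the reverse Fatou lemma shows that the upper limit of the last integral in Eq.~(\ref{chain2}) is at most $A_-(C_1)$. Together with the first inequality in Eq.~(\ref{Fatou}), this proves Eq.~(\ref{monotone}).

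\section{Rotating black holes}
\label{rotating}

\subsection{Entropy of a dynamical black hole from the composition law}

Let the final state be a non-extremal Kerr-Newman black hole with $(J,Q)\ne(0,0)$, or any of its subextremal Ansorg-Hennig distortions. Outside the black hole we assume the usual conditions of the Hawking area theorem,\cite{Hawking1971,CDGH} and that the area of the event horizon tends to its final value $\bar A_+$. Any cut $H$ of the event horizon then has $S_+(H)\le\bar S_+$. The cut may be disconnected, as it is before a merger.

Combining this with Eqs.~(\ref{bound}) and (\ref{productsum}), one obtains the dynamical form of the Ansorg-Hennig relation:
\begin{equation}
A_+(H)\,A_-(C)\le(8\pi J)^2+(4\pi Q^2)^2\,.
\label{dynproduct}
\end{equation}
For the composed entropy $S(H,C)=\big(\sqrt{S_+(H)}+\sqrt{S_-(C)}\,\big)^2$ one has
\begin{equation}
S(H,C)\le4\pi M^2+2\pi\left(\sqrt{4J^2+Q^4}-Q^2\right).
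\label{main}
\end{equation}
The cuts $H$ and $C$ are arbitrary and independent of each other. Equality holds if and only if both cuts have their final areas.

Moreover, $S(H,C)$ does not decrease when $H$ is moved to the future, or when $C$ is moved outwards through trapped cross-sections. The latter follows from Eq.~(\ref{monotone}). Both motions are directed towards timelike infinity, where the two horizons meet in the Penrose diagram.

\subsection{Saturation of the bound and the rotational part of entropy}

For the Kerr final state, Eq.~(\ref{main}) reads $S\le4\pi M^2+4\pi|J|$. This bound cannot be improved.

Dafermos and Luk\cite{DafermosLuk} consider vacuum data on a hypersurface of the type of $\Sigma$, without symmetry, which approach the Kerr data with $0<|a|<M$ at a polynomial rate. They prove that near timelike infinity the development is covered by a smooth double null foliation $(u,\underline u)$, and that the metric extends continuously to the Cauchy horizon $\underline u=\infty$. They also prove that the metric approaches the Kerr metric in $C^0$, up to the Cauchy horizon, as $u\to-\infty$.

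Let $C_u$ be the section of $\Sigma$ by the outgoing cone $u={\rm const}$. It is trapped for large $-u$. All its outgoing rays are free, and they cross the ingoing cones with arbitrarily large $\underline u$, so they all belong to $(C_u)_\infty$. Hence $A_-(C_u)$ is the ordinary area of the corresponding sphere of the Cauchy horizon, and it tends to $\bar A_-$ as $u\to-\infty$. For these black holes
\begin{equation}
\sup_{H,C}S(H,C)=\lim_{H\to\infty,\ u\to-\infty}S(H,C_u)=4\pi M^2+4\pi|J|\,.
\label{saturation}
\end{equation}
Thus the entropy found in Ref.~\onlinecite{VolovikKerr} is the exact maximum approached by the dynamical black hole. At finite cuts an inequality is all that can be expected, since radiation crossing the Cauchy horizon makes it contract.\cite{BradySmith,Dafermos2005}

The term $4\pi|J|$, which is quantized in Ref.~\onlinecite{VolovikKerr}, keeps a separate meaning out of equilibrium. According to Eq.~(\ref{dynproduct}), it bounds the non-additive part of the entropy:
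\begin{equation}
S-S_+-S_-=2\sqrt{S_+S_-}\le4\pi|J|\,.
\label{correlation}
\end{equation}
In an axisymmetric vacuum evolution no angular momentum is radiated, so the right-hand side is fixed by the initial data. Without symmetry one can use $|J|\le M^2$. If, as usual, the final mass does not exceed the initial Arnowitt-Deser-Misner mass, this gives $S\le8\pi M_{\rm ADM}^2$, which is the composed entropy of the extremal Kerr black hole with that mass.

\subsection{Non-rotating final states and higher dimensions}

For the Reissner-Nordstr\"om final state, Eq.~(\ref{main}) becomes $S\le4\pi M^2$, whatever the charge.

The Schwarzschild final state does not have property (b). However, Sec.~\ref{proof} uses only property (a) and contracting surfaces $B_\epsilon$. For the latter one may take the round spheres $r=\epsilon$, whose area tends to zero. Equation (\ref{Fatou}) then gives $A_-(C)=0$ for every $C$, and Eq.~(\ref{main}) holds with $J=Q=0$. Whether such a black hole can have a Cauchy horizon at all is a finer question,\cite{DHRT} which is not decided by this argument.

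The area theorem holds in any dimension $D\ge4$. For example, the horizons of the charged Tangherlini black hole obey $r_+^{D-3}+r_-^{D-3}=r_M^{D-3}$, where $r_M$ is the radius of the neutral black hole with the same mass. Let $S_M$ be the entropy of that neutral black hole. Any black hole settling down to the non-extremal charged solution, under the same assumptions, obeys
\begin{equation}
S_+^{1/\delta}+S_-^{1/\delta}\le S_M^{1/\delta}\,,\qquad\delta=\frac{D-2}{D-3}\,.
\end{equation}

\subsection{Thermodynamics of rotating black holes}

The monotonicity obtained here refers to the horizons of one spacetime. It is not a second law for transitions between different stationary states. For the Kerr black hole with $J>0$ one has
\begin{equation}
d\bar S=4\pi\,(2M\,dM+dJ)\,.
\end{equation}
In superradiant scattering both $dM$ and $dJ$ are negative, so $\bar S$ decreases, while $\bar S_+$ increases.

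Equation (\ref{bound}) shows what happens to the inner horizon in such a process. The new value $\bar S_-=4\pi^2J^2/\bar S_+$ is smaller than the old one, and it bounds all the cuts of the Cauchy horizon. This includes the cuts made by fronts emitted long before the scattering. The inner entropy is thus limited by the final state only, and $\bar S$ of an intermediate stationary epoch need not be realized on any pair of cuts.

\section{Composition law for black holes in de Sitter space}
\label{dS}

The cosmological constant does not enter the null energy condition, so Eqs.~(\ref{bound}) and (\ref{monotone}) remain valid. Let the black hole settle down to a non-extremal Kerr-Newman-de Sitter solution with horizons $r_-<r_+<r_c$. For slow rotation, open sets of initial data are known to converge to this family.\cite{HintzVasy,Hintz2018}

We assume that the black hole and cosmological horizons obey their area theorems\cite{GibbonsHawking,CDGH} and approach their final areas. Then arbitrary cuts of the three horizons satisfy
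\begin{equation}
\sqrt{S_-}+\sqrt{S_+}+\sqrt{S_c}\le\sum_{i=-,+,c}\sqrt{\frac{\pi(r_i^2+a^2)}{1+\Lambda a^2/3}}\,.
\label{dSbound}
\end{equation}

For $a=0$ the radii are roots of $r^2-2Mr+Q^2-\Lambda r^4/3$. This polynomial has no cubic term, so its fourth root is $-r_0$ with $r_0=r_-+r_++r_c$. In other words, $r_0$ is the horizon of the solution with mass $-M$. Equation (\ref{dSbound}) becomes
\begin{equation}
\sqrt{S_-}+\sqrt{S_+}+\sqrt{S_c}\le\sqrt{S(r_0)}\,,\qquad S(r_0)=\pi r_0^2\,.
\end{equation}
For $Q=0$ one has $r_-=0$, and $S_-=0$ by the argument used above for the Schwarzschild final state. The composition law obtained in Ref.~\onlinecite{VolovikKerr} for the Schwarzschild-de Sitter black hole is the case of equality.

\section{Conclusion}

We extended the composition law for the inner and outer horizons to dynamical black holes without symmetry. The main step is the area theorem for the inner horizon. Under the null energy condition, the area of the cuts of the Cauchy horizon is non-decreasing towards timelike infinity, and is bounded by the inner area of the final state. The theorem requires convergence to that state only along a sequence of times, with no rate, and it requires no regularity of the Cauchy horizon.

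As a result, the Ansorg-Hennig product relation becomes $A_+A_-\le(8\pi J)^2+(4\pi Q^2)^2$, and the composed entropy obeys $S\le4\pi M^2+2\pi(\sqrt{4J^2+Q^4}-Q^2)$. The stationary formulas are the cases of equality. For rotating vacuum black holes with polynomial decay, the value $4\pi M^2+4\pi|J|$ is approached monotonically from below.

Extremal final states are not covered by our argument. The statistical origin of the composition rule, and the replacement $|J|\to\sqrt{J(J+1)}$ suggested in Ref.~\onlinecite{VolovikKerr}, also remain outside this classical analysis.

\end{document}
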